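\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=2cm,right=2cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\def\C{\mathbb C}
\def\B{\mathbb B}
\def\HH{\mathbb H}
\def\E{\mathbb E}
\def\O{\Omega}
\def\eps{\varepsilon}
\def\ov{\overline}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\jac{\operatorname{Jac}}

\begin{document}

\title[Asymptotically exact estimates of invariant distances]
{Asymptotically exact estimates of invariant distances on strongly pseudoconvex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On strongly pseudoconvex domains with $\mathcal C^2$-smooth boundary we obtain an asymptotically exact formula, with optimal error term, for the Carath\'eodory distance, the Kobayashi distance and the Lempert function of two points approaching the same boundary point. We also show that the two-sided estimate of Kosi\'nski, Nikolov and \"Okten for the Bergman distance holds throughout the class $\mathcal C^{2,\omega}$ if and only if $\int_0^1\omega^2(s)\,ds/s<\infty$. In particular, it fails on some strongly convex domains of class $\mathcal C^2$. For the Kobayashi distance it fails in the class $\mathcal C^{1,1}$.
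\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Invariant distances can rarely be computed, so their applications rest on estimates in terms of Euclidean data. On a strongly pseudoconvex domain $\O\subset\C^N$, Balogh and Bonk \cite{BB} determined the Kobayashi distance up to a bounded additive error. Kosi\'nski, Nikolov and \"Okten \cite[Theorem 1]{KNO} found an estimate which also sees small distances:
\begin{equation}\label{kno}
\log(1+cA_\O(z,w))\le d_\O(z,w)\le\log(1+CA_\O(z,w)),\qquad z,w\in\O,
\end{equation}
where
$$A_\O(z,w)=\frac{|(z-w)_z|+|z-w|^2+|z-w|\delta^{1/2}(z)}{\delta^{1/2}(z)\delta^{1/2}(w)}.$$
Here $\delta$ is the distance to $\partial\O$, and $v_z$ is the complex normal component of $v$ at a boundary point nearest to $z$. They proved \eqref{kno} for the Carath\'eodory and Kobayashi distances and the Lempert function when $\partial\O\in\mathcal C^{2,\alpha}$, and for the Bergman distance when $\partial\O\in\mathcal C^{3,1}$. Nikolov and Thomas \cite[Theorem 5, Proposition 7]{NT} then extended the first three cases to $\mathcal C^2$ boundaries. For the Bergman distance, the comparison results \cite[Propositions 2 and 4]{Nik} lower the requirement to $\mathcal C^{2,\alpha}$. To our knowledge these are the best results available.

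Two questions remain. Can the gap between $c$ and $C$ be closed? Does the Bergman distance satisfy \eqref{kno} on every $\mathcal C^2$ strongly pseudoconvex domain? This paper answers both.

First, we give an explicit function $S_\O$, built from the Levi polynomial, such that on every $\mathcal C^2$ strongly pseudoconvex domain
$$\sinh d_\O(z,w)=(1+o(1))\,S_\O(z,w)$$
as $z$ and $w$ tend to the same boundary point. Here $d_\O$ is the Carath\'eodory distance, the Kobayashi distance or the Lempert function. The formula covers small and large distances alike, and we find the exact order of the error.

The answer to the second question is negative. If the second derivatives of the boundary have modulus of continuity $\omega$, the normalized Bergman distance can fall short of the Kobayashi distance by a multiple of $\int_\delta^1\omega^2(s)\,ds/s$, and by no more. The square appears because, along a normal, the first order deviation of the Bergman metric from that of the ball is an exact derivative, while the second order deviation has a sign.

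Section~\ref{def} fixes the notation. The results are stated in Section~\ref{res} and compared with earlier ones in Section~\ref{app}. Section~\ref{pre} sets up the scaling, which gives the asymptotic formula in Section~\ref{pf1}. The Bergman metric and distance are treated in Sections~\ref{metric} and~\ref{pf2}. Section~\ref{ex} contains the examples.

\section{Basic definitions}\label{def}

Throughout, $N\ge2$, $n:=N+1$, and $\O\subset\C^N$ is a bounded domain. We write $\Delta$ for the unit disc, $\B$ for the unit ball, and $z=(z_1,z')$. The Carath\'eodory distance, the Kobayashi distance and the Lempert function $c_\O\le k_\O\le l_\O$ are normalized by $k_\Delta(0,x)=\tanh^{-1}|x|$. The distance $k_\O$ is the integrated form of the Kobayashi--Royden metric $\kappa_\O$; see \cite{JP}. Let $K_\O$ be the Bergman kernel on the diagonal and
$$\beta_\O(z;v)^2=\frac1n\sum_{j,k}\frac{\partial^2\log K_\O}{\partial z_j\partial\bar z_k}(z)v_j\bar v_k .$$
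The integrated form $b_\O$ of $\beta_\O$ is the usual Bergman distance divided by $\sqrt{N+1}$. The ball shows that \eqref{kno} has to be read with this normalization. On $\B$ the four functions coincide, and
\begin{equation}\label{ball}
\cosh^2k_\B(x,y)=\frac{|1-\langle x,y\rangle|^2}{(1-|x|^2)(1-|y|^2)},\quad
\sinh^2k_\B(x,y)=\frac{|\langle y-x,x\rangle|^2+(1-|x|^2)|y-x|^2}{(1-|x|^2)(1-|y|^2)}.
\end{equation}

A \emph{modulus} is a continuous, concave, increasing function $\omega\not\equiv0$ on $[0,\infty)$ with $\omega(0)=0$. Thus $\omega(\lambda s)\le\lambda\omega(s)$ for $\lambda\ge1$, and $s=O(\omega(s))$ as $s\to0$. Put
$$I_\omega(s)=\int_{\min\{s,1\}}^1\frac{\omega^2(x)}x\,dx.$$
We write $\partial\O\in\mathcal C^{2,\omega}$ if $\O$ has a defining function $\rho$ on a neighborhood of $\ov\O$ with $|D^2\rho(x)-D^2\rho(y)|\le C\omega(|x-y|)$. Every $\mathcal C^2$ boundary is of class $\mathcal C^{2,\omega}$ for some $\omega$. If $\O$ is strongly pseudoconvex, we fix such a $\rho$ which is strictly plurisubharmonic near $\partial\O$. The constants in $\lesssim$, $\sim$ and $O(\cdot)$ depend only on $\O,\rho,\omega$ unless stated otherwise.

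For $z\in\O$ let $\partial\rho_z(v)=\sum\rho_j(z)v_j$, $L_z(v)=\sum\rho_{j\bar k}(z)v_j\bar v_k$, and
\begin{gather*}
Q_z(w)=\partial\rho_z(w-z)+\tfrac12\sum\rho_{jk}(z)(w_j-z_j)(w_k-z_k),\qquad \Psi_z(w)=|\rho(z)|-Q_z(w),\\
t(z,w)=|\rho(z)|+|\partial\rho_z(w-z)|+|w-z|^2 .
\end{gather*}
So $t(z,w)$ is small exactly when $z$ and $w$ are close to each other and to $\partial\O$. For such points we define
$$S_\O(z,w)=\left(\frac{|Q_z(w)|^2+|\rho(z)|L_z(w-z)}{\rho(z)\rho(w)}\right)^{1/2}.$$
For $\rho=|z|^2-1$ this is $\sinh k_\B$. Taylor's formula reads
\begin{equation}\label{taylor}
\rho(w)=\rho(z)+2\re Q_z(w)+L_z(w-z)+R_z(w),\qquad |D^jR_z(w)|\lesssim\omega(|w-z|)|w-z|^{2-j}
\end{equation}
for $j=0,1,2$. Hence there are $r,c_0>0$ such that, for $z$ near $\partial\O$,
\begin{equation}\label{re}
2\re\Psi_z(w)\ge|\rho(z)|-\rho(w)+2c_0|w-z|^2,\qquad |w-z|\le2r.
\end{equation}
Formula \eqref{taylor} also gives $|\Psi_z(w)|^2=\rho(z)\rho(w)(1+S_\O^2)+|\rho(z)|R_z(w)$. Therefore, if $z,w\in\O$ and $t=t(z,w)$ is small,
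\begin{equation}\label{psi}
|\Psi_z(w)|\sim t,\qquad \frac{|\Psi_z(w)|}{\sqrt{\rho(z)\rho(w)}}=\big(1+O(\omega(\sqrt t))\big)\sqrt{1+S_\O^2(z,w)}.
\end{equation}

\section{Statement of the results}\label{res}

\begin{thm}\label{main}
Let $\O$ be strongly pseudoconvex with $\partial\O\in\mathcal C^{2,\omega}$, and let $d_\O$ be $c_\O$, $k_\O$ or $l_\O$. There are $t_0,C>0$ such that
$$|\sinh d_\O(z,w)-S_\O(z,w)|\le C\,\omega\big(\sqrt{t(z,w)}\big)\,S_\O(z,w)\qquad\text{whenever } t(z,w)\le t_0 .$$
\end{thm}

For the Bergman distance, the upper estimate holds on all $\mathcal C^2$ domains, but the lower one carries a correction.

\begin{thm}\label{berg}
Let $\O$ be strongly pseudoconvex with $\partial\O\in\mathcal C^{2,\omega}$.
\begin{enumerate}
\item We have $b_\O\sim k_\O$, and for all $z,w\in\O$,
$$-C\le k_\O(z,w)-b_\O(z,w)\le C+C\,I_\omega\big(\min\{\delta(z),\delta(w)\}\big).$$
\item $\limsup\,\sinh b_\O(z,w)/S_\O(z,w)\le1$ as $t(z,w)\to0$, $z\ne w$.
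\item If $I_\omega(0)<\infty$, then $\sinh b_\O(z,w)/S_\O(z,w)\to1$ as $t(z,w)\to0$, $z\ne w$.
\end{enumerate}
\end{thm}

The correction has the right order for every modulus.

\begin{thm}\label{counter}
For every modulus $\omega$ there are a strongly convex Reinhardt domain $\O\subset\C^N$ with $\partial\O\in\mathcal C^{2,\omega}$ and constants $c,C>0$ such that
$$k_\O(0,z)-b_\O(0,z)\ge c\,I_\omega(\delta(z))-C\qquad\text{for } z=(x,0)\in\O,\ 0<x<1 .$$
\end{thm}

\begin{cor}\label{iff}
The Bergman distance satisfies \eqref{kno} on every strongly pseudoconvex domain in $\C^N$ with $\mathcal C^{2,\omega}$ boundary if and only if
$$\int_0^1\frac{\omega^2(s)}s\,ds<\infty .$$
\end{cor}

For instance, if $\omega(s)=(\log\frac1s)^{-p}$ near $0$, the condition is $p>1/2$, whereas Dini continuity means $p>1$.

Neither the error term nor the smoothness in Theorem~\ref{main} can be improved.

\begin{prop}\label{rate}
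For every modulus $\omega$ there are a strongly convex domain with $\mathcal C^{2,\omega}$ boundary, a constant $c>0$, and pairs $z\ne w$ with $t=t(z,w)$ arbitrarily small such that $\sinh l_\O(z,w)\le(1-c\,\omega(\sqrt t))S_\O(z,w)$.
\end{prop}

\begin{prop}\label{c11}
There is a bounded domain in $\C^N$ with a strictly plurisubharmonic defining function of class $\mathcal C^{1,1}$ on which the lower bound in \eqref{kno} fails for $k_\O$, and hence for $c_\O$.
\end{prop}

We do not know whether \eqref{kno} holds for $l_\O$ on such domains.

\section{Applications, and relation to earlier results}\label{app}

\begin{proof}[Proof of Corollary~\ref{iff}]
By \cite[Proposition 7]{NT}, $k_\O$ satisfies \eqref{kno} on every $\mathcal C^2$ strongly pseudoconvex domain; that is, $e^{k_\O}-1\sim A_\O$. If $I_\omega(0)<\infty$, Theorem~\ref{berg}(1) gives $b_\O\sim k_\O$ and $b_\O=k_\O+O(1)$. Hence $e^{b_\O}-1\sim e^{k_\O}-1$. Conversely, \eqref{kno} for $b_\O$ forces $k_\O-b_\O$ to be bounded. On the domain of Theorem~\ref{counter} this means $I_\omega(0)<\infty$.
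\end{proof}

Theorem~\ref{main} contains \eqref{kno} for small $t(z,w)$, because then $S_\O\sim A_\O$. Indeed,
$$|Q_z(w)|=\tfrac12|\nabla\rho(z)||(z-w)_z|+O(|z-w|^2+\delta(z)|z-w|),$$
and \eqref{re} gives $|z-w|^2\lesssim|Q_z(w)|+\delta(z)$, whence $|z-w|^2\lesssim|Q_z(w)|+\delta^{1/2}(z)|z-w|$.

The estimate \cite[Corollary 1.3]{BB} says that $k_\O=\log(1+A_\O)+O(1)$; see \cite[Proposition 2]{NT}. Since $|\delta(z)-\delta(w)|\lesssim|(z-w)_z|+|z-w|^2$, it can be written as
\begin{equation}\label{bb}
k_\O(z,w)=\log\frac{t(z,w)}{\sqrt{\delta(z)\delta(w)}}+O(1),\qquad z,w\in\O .
\end{equation}
For small $t=t(z,w)$, Theorem~\ref{main} and \eqref{psi} identify the bounded term:
$$k_\O(z,w)=\log\frac{2|\Psi_z(w)|}{\sqrt{\rho(z)\rho(w)}}+O\left(\omega(\sqrt t)+\frac{\delta(z)\delta(w)}{t^2}\right).$$

Asymptotically exact formulas were known for planar domains \cite{NTA}, and on convex domains of finite type when one point is fixed \cite{ABF}. For the infinitesimal metrics they go back to Graham \cite{Gra}, with error terms in \cite{Ma,Nik,DF,NTr}.

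Several of our tools are borrowed. Placing a rescaled domain between two concentric balls is the method of those papers. Lemma~\ref{peak} is the classical construction of peak functions (cf.\ \cite{Gra}). The localization inside Lemma~\ref{yy} adapts \cite[Lemma 3.5.2]{Hor} and \cite[Lemma 3]{Nik}. Splitting a path into two vertical parts and a middle part is the scheme of \cite{BB}. What we add is the comparison with the ball at two points simultaneously (Lemma~\ref{two}), the function $H$ of Proposition~\ref{cal}, and the examples.

\section{Preliminaries}\label{pre}

In Sections~\ref{pre}--\ref{pf2}, $\O$ is strongly pseudoconvex with $\partial\O\in\mathcal C^{2,\omega}$. In this section $z\in\O$ is close to $\partial\O$, and all constants are independent of $z$. We shall use H\"ormander's theorem \cite{Hor} in the following form: on a bounded pseudoconvex domain, every $\bar\partial$-closed $(0,1)$-form $\alpha\in L^2$ equals $\bar\partial v$ with $\|v\|_{L^2}\le C\|\alpha\|_{L^2}$, where $C$ depends only on the diameter.

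\subsection{A global Levi polynomial}

\begin{lem}\label{peak}
For every small $r_1>0$ and every $z$ close enough to $\partial\O$ there is a holomorphic function $P_z$ on $\O\cup B_z$, where $B_z:=B(z,r_1)$, such that:
\begin{enumerate}
\item on $B_z$ we have $|P_z|\sim|\Psi_z|$ and $P_z=\Psi_z+g_z\Psi_z^2$, with $g_z$ holomorphic and $|g_z|+|\nabla g_z|\lesssim1$;
\item $\re P_z>0$ on $\O$, and on $\O\setminus B_z$ we have $\re P_z\gtrsim1$ and $|\nabla P_z|\lesssim1$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $0<s\le c_0r^2$ so small that $\O_s=\{\rho<s\}$ is strongly pseudoconvex. Let $\chi$ be a cut-off function supported in $B(z,2r)$ and equal to $1$ on $B(z,r)$. By \eqref{re}, the closed form $\bar\partial\chi/\Psi_z$ is uniformly bounded on $\O_s$. H\"ormander's theorem and interior estimates give $v$ with $\bar\partial v=\bar\partial\chi/\Psi_z$ and $|v|\le M-1$ on $\O_{s/2}$, where $M$ does not depend on $z$. Put $m=\chi/\Psi_z-v+M$ and $P_z=1/m$.

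On $\O$ the function $m$ is holomorphic and $\re m\ge1$. It is holomorphic and uniformly bounded on a ball of fixed radius about each point of $\O\setminus B_z$. This gives (2). Near $z$ we have $P_z=\Psi_z/(1+(M-v)\Psi_z)$ with $v$ holomorphic, which gives (1).
\end{proof}

\subsection{Scaling}

Choose a linear map $\Lambda_z:\C^N\to\C^{N-1}$ such that
$$L_z(v)=|\Lambda_zv|^2+a_z|\partial\rho_z(v)|^2 .$$
The number $a_z>0$ is determined by $z$. Both $a_z$ and $J(z):=|\det(\partial\rho_z,\Lambda_z)|^2=\det(\rho_{j\bar k}(z))/a_z$ are continuous and positive up to $\partial\O$. Put
$$F(w)=\big(P_z(w)-P_z(z)+\tfrac12|\rho(z)|,\ \Lambda_z(w-z)\big).$$
Then $dF_z=(-\partial\rho_z,\Lambda_z)+O(\delta(z))$. We fix $r_1$ so small that $F$ is biholomorphic on $B_z$, with uniform bounds for the derivatives of $F$ and $F^{-1}$. The set $F(B_z)$ contains a ball of fixed radius about $0$.

Let $\rho_0(\zeta)=|\zeta'|^2-2\re\zeta_1$ and $\HH=\{\rho_0<0\}$. The Cayley map $\mathcal C(\zeta)=(1-\zeta_1,\sqrt2\,\zeta')/(1+\zeta_1)$ sends $\HH$ onto $\B$, and
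\begin{equation}\label{cay}
1-\langle\mathcal C(\zeta),\mathcal C(\eta)\rangle=\frac{2(\zeta_1+\bar\eta_1-\langle\zeta',\eta'\rangle)}{(1+\zeta_1)(1+\bar\eta_1)},\qquad
|\mathcal C(\zeta)|^2-1=\frac{2\rho_0(\zeta)}{|1+\zeta_1|^2}.
\end{equation}
For a small $\tau\ge|\rho(z)|$ define
$$Z=(F_1/\tau,\,F'/\sqrt\tau),\qquad G=\mathcal C\circ Z,\qquad \eps=\omega(\sqrt\tau)\gtrsim\sqrt\tau .$$
Since $\re Z_1\ge-2/3$ on $\O$, the map $G$ is holomorphic on all of $\O$. It need not be injective there. By $Z^{-1}$ we mean the inverse of $Z|_{B_z}$, and $G^{-1}:=Z^{-1}\circ\mathcal C^{-1}$.

\begin{lem}\label{scale}
The following hold for small $\tau$.
\begin{enumerate}
\item Given a compact set $E\subset\C^N$, the map $Z^{-1}$ is defined near $E$, the set $Z(\O\setminus B_z)$ misses $E$, and $\|\tau^{-1}\rho\circ Z^{-1}-\rho_0\|_{\mathcal C^2(E)}\lesssim\eps$. The constants depend on $E$.
\item With $\B_\pm=(1\pm C\eps)\B$, we have $G(\O)\subset\B_+$ and $G^{-1}(\B_-)\subset\O\cap B_z$.
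\item $|\jac G|^2\lesssim\tau^n$ on $\O\setminus B_z$.
\end{enumerate}
\end{lem}

\begin{proof}
On $\O\setminus B_z$ we have $\re Z_1\gtrsim1/\tau$ and $|Z'|\lesssim\tau^{-1/2}$. So $Z$ misses $E$ there, and $|G|^2\le1+O(\tau)$. Moreover, $|\jac G|\lesssim|1+Z_1|^{-n}\tau^{-n/2}\lesssim\tau^{n/2}$, which is (3).

Now let $w\in B_z$ and $\zeta=Z(w)$. By \eqref{taylor},
\begin{equation}\label{err}
\rho(w)-\tau\rho_0(\zeta)=a_z|\partial\rho_z(w-z)|^2+R_z(w)+2\re\big[(g_z\Psi_z^2)(w)-(g_z\Psi_z^2)(z)\big].
\end{equation}
From $|\Psi_z|\sim|P_z|$ and $|w-z|\sim|F(w)-F(z)|$ we get
\begin{equation}\label{size}
|\Psi_z(w)|\lesssim\tau(1+|\zeta_1|),\qquad |w-z|^2+|\partial\rho_z(w-z)|\lesssim\tau(1+|\zeta_1|+|\zeta'|^2).
\end{equation}
On a fixed neighborhood of $E$, the functions $w-z$, $\Psi_z(w)$ and $\partial\rho_z(w-z)$ are holomorphic in $\zeta$ and of size $O(\sqrt\tau)$, $O(\tau)$ and $O(\tau)$. By the Cauchy estimates, so are their derivatives. Hence the right side of \eqref{err} has $\mathcal C^2(E)$-norm $O(\eps\tau)$, and (1) follows.

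Suppose that $w\in\O\cap B_z$ or that $\zeta\in\HH$. In both cases $|\zeta'|^2\lesssim1+|\zeta_1|\sim|1+\zeta_1|$; in the first case this comes from \eqref{re} and \eqref{size}. Using $\omega(\sqrt{\lambda\tau})\le\sqrt\lambda\,\eps$ for $\lambda\ge1$, we deduce from \eqref{err} and \eqref{size} that
$$|\tau^{-1}\rho(w)-\rho_0(\zeta)|\lesssim\eps|1+\zeta_1|^2 .$$
By \eqref{cay} this gives $G(\O\cap B_z)\subset\B_+$. If $\mathcal C(\zeta)\in\B_-$, then \eqref{cay} yields $|\zeta_1|+|\zeta'|^2\lesssim1/\eps\lesssim\tau^{-1/2}$. So $w=Z^{-1}(\zeta)$ is defined, and the last display gives $\rho(w)<0$ if $C$ is large.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{pf1}

Lemma~\ref{scale}(2) is not enough for points whose images are very close to the sphere. The next lemma handles them.

\begin{lem}\label{two}
Fix $\gamma\in(0,1/8)$ and let $\eps>0$ be small. Let $|a_1-a_2|\ge3\gamma$ and $U=B(a_1,\gamma)\cup B(a_2,\gamma)$, and suppose that $\|\tilde\rho-(|\xi|^2-1)\|_{\mathcal C^2(U)}\le\eps$. Let $D\ni a_1,a_2$ be an open set with $(1-\eps)\B\subset D\subset(1+\eps)\B$ and $D\cap U=\{\tilde\rho<0\}$. Then both $\cosh c_D(a_1,a_2)$ and $\cosh l_D(a_1,a_2)$ are equal to
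$$(1+O(\eps))\frac{|1-\langle a_1,a_2\rangle|}{\sqrt{\tilde\rho(a_1)\tilde\rho(a_2)}},$$
with constants depending only on $\gamma$ and $N$.
\end{lem}

\begin{proof}
If $|a_j|\le1/2$, we replace $\tilde\rho$ by $|\xi|^2-1$ on $B(a_j,\gamma)$. This changes $\tilde\rho(a_j)$ by a factor $1+O(\eps)$. In all cases we can now choose points $p_j=a_j+O(\eps)$ and matrices $M_j=\mathrm{Id}+O(\eps)$ with
$$|p_j|^2-1=\tilde\rho(a_j),\qquad \langle M_jv,p_j\rangle=\partial\tilde\rho_{a_j}(v)\quad(v\in\C^N).$$
Hermite interpolation gives a holomorphic cubic map $\Pi$ with $\Pi(a_j)=p_j$ and $d\Pi_{a_j}=M_j$, such that $\Pi-\mathrm{id}$ has coefficients $O(\eps)$. It is bi-Lipschitz on $3\B$, and $\Pi(3\B)\supset2\B$. The function $|\Pi|^2-1-\tilde\rho$ has $\mathcal C^2(U)$-norm $O(\eps)$ and vanishes at $a_1,a_2$ together with its gradient. Put $m(\xi)=\min_j|\xi-p_j|^2$. Then, for some $C_1$,
$$W_-\subset\Pi(D)\subset W_+,\qquad W_\pm:=\{\xi\in2\B:\ |\xi|^2-1<\pm C_1\eps\,m(\xi)\}.$$
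On $\Pi(U)$ this follows from Taylor's formula. Outside $\Pi(U)$ we have $m\gtrsim1$, and it follows from $(1-\eps)\B\subset D\subset(1+\eps)\B$.

Let $\ell_j(\xi)=1-\langle\xi,p_j\rangle$. On $W_+$,
$$2\re\ell_j=|\xi-p_j|^2+(1-|p_j|^2)+(1-|\xi|^2)>\tfrac12|\xi-p_j|^2 .$$
So $\re(\ell_1+\ell_2)\gtrsim1$, and $f=\ell_1\ell_2/(\ell_1+\ell_2)$ is holomorphic on $W_+$ with $|f|+|\nabla f|\lesssim1$. Furthermore,
$$\re f=\frac{|\ell_2|^2\re\ell_1+|\ell_1|^2\re\ell_2}{|\ell_1+\ell_2|^2}>\frac m8,\qquad |f(p_j)|\lesssim1-|p_j| .$$
Define $\Theta(\xi)=e^{-M\eps f(\xi)}\xi$ with $M=17C_1$. On $W_+$ we have $|\Theta|^2<e^{-M\eps m/4}(1+C_1\eps m)\le1$, so $\Theta(W_+)\subset\B$.

On $\B$ we have $\re(1/f)=\re(1/\ell_1)+\re(1/\ell_2)\ge1$, that is, $|f|^2\le\re f$. Hence $m(\Theta(\xi))\le2m(\xi)+O(\eps^2|f|^2)\le17\re f$, while
$$1-|\Theta(\xi)|^2>1-e^{-2M\eps\re f}\ge M\eps\re f .$$
Thus $\Theta(\B)\subset W_-$.

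Finally, $\Theta(p_j)=p_j+O(\eps(1-|p_j|))$, and $d\Theta=\mathrm{Id}+O(\eps)$ on $\B$. By the contraction principle, $p_j=\Theta(p_j^*)$ for some $p_j^*=p_j+O(\eps(1-|p_j|))$. The maps $\Theta\circ\Pi:D\to\B$ and $\Pi^{-1}\circ\Theta:\B\to D$ show that
$$k_\B(\Theta(p_1),\Theta(p_2))\le c_D(a_1,a_2)\le l_D(a_1,a_2)\le k_\B(p_1^*,p_2^*).$$
Since $|1-\langle p_1,p_2\rangle|\ge|p_1-p_2|^2/2\gtrsim1$, the lemma follows from \eqref{ball}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We scale at $z$ with $\tau=2|\Psi_z(w)|$. By \eqref{re} and \eqref{psi}, $|\rho(z)|\le\tau\sim t(z,w)$. Put
$$\zeta^0=Z(z)=(|\rho(z)|/(2\tau),0),\qquad\zeta=Z(w),\qquad a_1=G(z),\qquad a_2=G(w).$$
Then $\zeta^0$ and $\zeta$ lie in a fixed compact subset of $\{\re\zeta_1>-1\}$, and
\begin{equation}\label{sum}
\tau(\zeta_1+\zeta_1^0)=\Psi_z(w)+O(\tau^2),\qquad|\zeta_1+\zeta_1^0|=\tfrac12+O(\tau).
\end{equation}

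\textit{Case I.} $|\zeta-\zeta^0|\le1/10$. By \eqref{sum}, both points lie in a fixed compact subset of $\HH$. Lemma~\ref{scale}(2) gives $k_{\B_+}(a_1,a_2)\le d_\O(z,w)\le k_{\B_-}(a_1,a_2)$. By \eqref{ball}, $\sinh k_{\B_\pm}(a_1,a_2)=(1+O(\eps))\sinh k_\B(a_1,a_2)$. By \eqref{cay} and Lemma~\ref{scale}(1),
$$\sinh^2k_\B(a_1,a_2)=\frac{|\zeta_1-\zeta_1^0|^2+2\zeta_1^0|\zeta'|^2}{\rho_0(\zeta^0)\rho_0(\zeta)}
=(1+O(\eps))\frac{|P_z(w)-P_z(z)|^2+|\rho(z)||\Lambda_z(w-z)|^2}{\rho(z)\rho(w)} .$$
Here
\begin{gather*}
P_z(w)-P_z(z)=-Q_z(w)+O(\tau|Q_z(w)|+\delta^2(z)|w-z|),\\
|\Lambda_z(w-z)|^2=L_z(w-z)+O(|Q_z(w)|^2+|w-z|^4).
\end{gather*}
So the last fraction equals $(1+O(\tau))S_\O^2(z,w)$, as required.

\textit{Case II.} $|\zeta-\zeta^0|>1/10$. There is a fixed $\gamma$ such that $|a_1-a_2|\ge3\gamma$ and $\mathcal C^{-1}(\ov U)$ lies in a fixed compact set, with $U$ as in Lemma~\ref{two}. Define $\tilde\rho$ on $U$ by
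$$\tilde\rho(\mathcal C(\eta))=\frac{2\rho(Z^{-1}(\eta))}{\tau|1+\eta_1|^2}.$$
By Lemma~\ref{scale} and \eqref{cay}, Lemma~\ref{two} applies, with a multiple of $\eps$, to the sets $D_-=G(\O\cap B_z)$ and $D_+=D_-\cup(\B_+\setminus\ov U)\supset G(\O)$. We have $c_{D_+}(a_1,a_2)\le d_\O(z,w)\le l_{D_-}(a_1,a_2)$. Therefore \eqref{cay}, \eqref{sum} and \eqref{psi} give
$$\cosh d_\O(z,w)=(1+O(\eps))\frac{\tau|\zeta_1+\zeta_1^0|}{\sqrt{\rho(z)\rho(w)}}=(1+O(\eps))\sqrt{1+S_\O^2(z,w)} .$$
Since $d_\O(z,w)\ge k_{2\B}(a_1,a_2)\gtrsim1$, this implies $\sinh d_\O=(1+O(\eps))S_\O$.
\end{proof}

\section{The Bergman metric along the normals}\label{metric}

The function $\delta$ is $\mathcal C^2$-smooth up to the boundary in a collar $\{\delta\le\delta_0\}$. There $\nu=\nabla\delta$ is the inner unit normal, and it is constant along each normal segment. Write $\Phi=\log K_\O$. In this section we scale at $z$ with $\tau=|\rho(z)|$. Thus $Z(z)=\zeta^0=(\frac12,0)$ and $\eps\sim\omega(\sqrt{\delta(z)})$.

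\begin{lem}\label{ker}
In the $\mathcal C^4$-norm on a fixed neighborhood of $\zeta^0$,
$$\Phi\circ Z^{-1}=-n\log(-\rho_0)+\log\frac{N!\,J(z)}{\pi^N|\rho(z)|^n}+O(\eps).$$
\end{lem}

\begin{proof}
For $\xi,\eta\in\B_-$ put $\tilde K(\xi,\eta)=K_\O(G^{-1}\xi,G^{-1}\eta)\jac G^{-1}(\xi)\ov{\jac G^{-1}(\eta)}$. The map $f\mapsto(f\circ G^{-1})\jac G^{-1}$ is a contraction between the Bergman spaces of $\O$ and $\B_-$. Hence the kernel $K_{\B_-}-\tilde K$ is positive semidefinite.

For $|\xi|\le3/4$, the function $\varphi=K_{\B_+}(\cdot,\xi)$ is uniformly bounded on $\B_+$. The function $(\varphi\circ G)\jac G$ is holomorphic on $\O$. By Lemma~\ref{scale}(3) and the injectivity of $G$ on $\O\cap B_z$, its squared $L^2$-norm is at most $K_{\B_+}(\xi,\xi)+C\tau^n$. Using it as a test function, we get
$$\tilde K(\xi,\xi)\ge\frac{K_{\B_+}(\xi,\xi)^2}{K_{\B_+}(\xi,\xi)+C\tau^n}\ge K_{\B_-}(\xi,\xi)-C\eps .$$
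By the Cauchy--Schwarz inequality, $K_{\B_-}-\tilde K=O(\eps)$ on $\frac34\B\times\frac34\B$. By the Cauchy estimates, $\tilde K-K_\B=O(\eps)$ in $\mathcal C^4$ on $\frac12\B\times\frac12\B$. Note that $G(z)=(\frac13,0)$.

It remains to change variables. We have $K_\HH=N!\,\pi^{-N}(-\rho_0)^{-n}$ and $|\jac Z|^2=\tau^{-n}|\jac F|^2$, and $\log|\jac F|^2\circ Z^{-1}=\log J(z)+O(\sqrt\tau)$ in $\mathcal C^4$ near $\zeta^0$.
\end{proof}

In the direction $i\nu$ there is a much better estimate, which does not involve $\omega$.

\begin{lem}\label{yy}
Let $\delta=\delta(z)$, $\nu=\nu(z)$ and $\psi(\lambda)=\Phi(z+\lambda\delta\nu)$, where $\lambda=x+iy$. Then $\psi_{yy}(0)=O(\delta^{1/8})$.
\end{lem}

\begin{proof}
By Lemma~\ref{ker}, the derivatives of $\psi$ of orders $1$ to $4$ are uniformly bounded on a disc $|\lambda|\le3c$, with a fixed small $c$. Let $U=B(z,\delta^{1/4})$. We first show that
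\begin{equation}\label{loc}
K_{\O\cap U}(w)\le(1+C\delta^{1/4})K_\O(w),\qquad|w-z|\le\delta/2 .
\end{equation}
Take a holomorphic $f$ of norm $1$ in $L^2(\O\cap U)$ with $|f(w)|^2=K_{\O\cap U}(w)\gtrsim1$. Let $\chi$ be a cut-off function supported in $U$, equal to $1$ on $U'=B(z,\delta^{1/4}/2)$, with $|\nabla\chi|\lesssim\delta^{-1/4}$. Put $p=\exp(-\delta^{-3/4}\Psi_z)$. Then $|p(w)|\ge1-C\delta^{1/4}$. By \eqref{re}, $|p|\le1$ on $\O\cap U$, and $|p|\le\exp(-c_1\delta^{-1/4})$ on $\O\cap(U\setminus U')$ for some $c_1>0$.

Solve $\bar\partial v=fp\,\bar\partial\chi$ on $\O$ with $\|v\|_{L^2}\lesssim\delta^{-1/4}\exp(-c_1\delta^{-1/4})$. The function $v$ is holomorphic on $B(w,\delta/2)$, so $|v(w)|+\|v\|_{L^2}\le\delta$ for small $\delta$. Testing $K_\O(w)$ with $\chi fp-v$ gives \eqref{loc}.

On $B(z,2\delta^{1/4})$ we have $\nabla\rho=-|\nabla\rho(z)|\nu+O(\delta^{1/4})$. Let $\lambda=C'\delta^{1/4}+iy$, with $|y|\le c$ and $C'$ large. Then $\rho$ decreases in the direction $\lambda\nu$ on this ball, so $(\O\cap U)+\lambda\delta\nu\subset\O$. Hence $K_\O(w+\lambda\delta\nu)\le K_{\O\cap U}(w)$. Together with \eqref{loc} and the Lipschitz bound for $\psi$, this gives
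$$\psi(\mu+iy)\le\psi(\mu)+C\delta^{1/4},\qquad|\mu|,|y|\le c .$$
Taking $\mu=0$ and $\mu=-iy$, we obtain $|\psi(iy)-\psi(0)|\lesssim\delta^{1/4}$. Taylor's formula for $\psi(iy)+\psi(-iy)-2\psi(0)$ now yields $y^2|\psi_{yy}(0)|\lesssim\delta^{1/4}+y^4$. Choose $y=\delta^{1/16}$.
\end{proof}

In the collar, consider the $\mathcal C^1$ vector field $T=\delta\nu$ and the functions
$$u=\log(\delta^nK_\O),\qquad H=\frac12\log\delta+\frac{Tu-u}{4n},\qquad X(z)=2\beta_\O(z;T).$$
Note that $H$ is $\mathcal C^1$-smooth. Put $\vartheta(s)=\omega^2(\sqrt s)+s^{1/8}$.

\begin{prop}\label{cal}
If $\delta_0$ is small, the following hold in the collar, with $\delta=\delta(z)$.
\begin{enumerate}
\item $\beta_\O(z;v)=(1+O(\omega(\sqrt\delta)))\kappa_\O(z;v)$ and $X=1+O(\omega(\sqrt\delta))$.
\item $Tu=O(\omega(\sqrt\delta))$, and $H-\frac12\log\delta$ extends continuously to $\partial\O$.
\item $n(X^2-1)=T^2u-Tu+O(\delta^{1/8})$.
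\item $\beta_\O(z;T)=TH-\frac14(X-1)^2+O(\delta^{1/8})$.
\item $|dH_z(v)|\le(1+C\vartheta(\delta))\beta_\O(z;v)$ for all $v\in\C^N$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $V=dZ_z(v)$, so that $|v|\lesssim\sqrt\delta\,|V|\lesssim\eps|V|$. Since $\nabla\rho(z)=-|\rho(z)|\nu/\delta+O(\delta)$, we have $V_1=\langle v,\nu\rangle/(2\delta)+O(|v|)$. Consequently,
\begin{equation}\label{dd}
d\log\delta(v)=2\re V_1+O(\eps|V|),\qquad dZ_z(T)=\tfrac12e_1+O(\eps),
\end{equation}
where $e_1=(1,0)$. At $\zeta^0$, the function $\Phi_0=-n\log(-\rho_0)$ has Levi form $n|V|^2$, and its real derivatives satisfy
$$d\Phi_0(V)=-2n\re V_1,\qquad D^2\Phi_0(\tfrac12e_1,V)=2n\re V_1 .$$
By Lemmas~\ref{ker} and~\ref{scale}(2), both $\beta_\O(z;v)$ and $\kappa_\O(z;v)$ equal $(1+O(\eps))|V|$. This proves (1). Lemma~\ref{ker}, \eqref{dd} and the bound $D^2Z_z(T,v)=O(|v|)$ also give
\begin{equation}\label{dphi}
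d\Phi(v)=-2n\re V_1+O(\eps|V|),\qquad D^2\Phi(T,v)=2n\re V_1+O(\eps|V|).
\end{equation}
Hence $du(v)=O(\eps|V|)$, and in particular $Tu=O(\eps)$. By Lemma~\ref{ker},
$$u=\log\big(N!\,\pi^{-N}J\,(\delta/|\rho|)^n\big)+O(\eps),$$
so $u$ extends continuously to $\partial\O$. This proves (2).

With $\psi$ as in Lemma~\ref{yy}, we have $nX^2=\psi_{xx}(0)+\psi_{yy}(0)$ and $\psi_{xx}(0)=T^2\Phi-T\Phi=n+T^2u-Tu$. This gives (3). Inserting (3) into the identity $\frac12X=\frac14(1+X^2)-\frac14(X-1)^2$, we get (4).

For (5), differentiate $Tu=T\Phi+n$:
$$d(Tu)(v)=D^2\Phi(T,v)+d\log\delta(v)\,T\Phi+\delta\,d\Phi(D_v\nu).$$
By \eqref{dd} and \eqref{dphi}, the first two terms cancel up to $O(\eps|V|)$. The third is $O(|v|)$, because $|\nabla\Phi|\lesssim1/\delta$. Therefore $dH(v)=\re V_1+O(\eps|V|)$. In the coordinates $V$, the $\beta_\O$-gradient of $H$ is thus $e_1+O(\eps)$, and it makes an angle $\theta=O(\eps)$ with $T$. By (4) and (1), its length is
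$$\frac{TH}{\beta_\O(z;T)\cos\theta}=1+O(\eps^2+\delta^{1/8}).\qedhere$$
\end{proof}

\section{Proof of Theorem \ref{berg}}\label{pf2}

We drop the subscript $\O$ and write $t=t(z,w)$. Since $\partial\rho$ is Lipschitz, for all $x,z,w\in\O$ we have
\begin{equation}\label{quasi}
t(z,w)\sim t(w,z)\gtrsim\delta(z)+\delta(w),\qquad t(z,w)\lesssim t(z,x)+t(x,w).
\end{equation}

\noindent\textit{Position of the geodesics.}
By Proposition~\ref{cal}(1), $\beta\sim\kappa$ on $\O$, and so $b\sim k$. In particular $b$ is complete, and $z,w$ are joined by a minimizing $b$-geodesic $\gamma$. It is a quasi-geodesic for $k$ with uniform constants. The geodesic space $(\O,k)$ is Gromov hyperbolic \cite[Theorem 1.4]{BB}. In such a space a quasi-geodesic stays within a uniformly bounded distance of a geodesic with the same endpoints \cite[Theorem III.H.1.7]{BH}. Hence $k(z,x)+k(x,w)\le k(z,w)+C$ for $x\in\gamma$. By \eqref{bb} this means
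\begin{equation}\label{unif}
t(z,x)\,t(x,w)\lesssim t\,\delta(x),\qquad x\in\gamma .
\end{equation}
The same holds on every curve from $z$ to $w$ of $\kappa$-length at most $k(z,w)+1$. By \eqref{quasi}, all these curves lie in $\{\delta\lesssim t\}$. Proposition~\ref{cal}(1) therefore gives
\begin{equation}\label{ratio}
b(z,w)=(1+O(\omega(\sqrt t)))\,k(z,w)\qquad\text{for small } t .
\end{equation}

\noindent\textit{Lifting the endpoints.}
Let $0<\eta\le\eta_0$, where $\eta_0$ is a small constant; in particular, $\eta_0t\le\delta_0$ for all $z,w$. Call $\hat z$ a \emph{lift} of $z$ if
\begin{itemize}
\item either $\delta(z)\ge\eta t$ and $\hat z=z$,
\item or $\delta(z)<\eta t=\delta(\hat z)$ and $t(z,\hat z)\lesssim\eta t$.
\end{itemize}
Lifts $\hat w$ of $w$ are defined in the same way. For any lifts put
$$\Sigma=\frac12\log\frac{\delta(\hat z)\delta(\hat w)}{\delta(z)\delta(w)} .$$
Since $t(\hat z,\hat w)\lesssim t$ and $\eta t\le\delta(\hat z),\delta(\hat w)\lesssim t$, it follows from \eqref{bb} that
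\begin{equation}\label{rough}
k(\hat z,\hat w)=O_\eta(1),\qquad k(z,w)=\Sigma+O_\eta(1).
\end{equation}
Below, $o(1)$ denotes a bounded quantity which tends to $0$ as $t\to0$, for fixed $\eta$.

One pair of lifts is obtained by moving $z$ and $w$ along the normals. Integrating Proposition~\ref{cal}(4) and using Proposition~\ref{cal}(2), we get for these lifts
\begin{equation}\label{up}
b(z,w)\le b(\hat z,\hat w)+\Sigma+o(1).
\end{equation}

A second pair lies on $\gamma$. By \eqref{quasi} and \eqref{unif}, for a suitable $C_2$ the closed sets
$$\gamma_z=\{x\in\gamma:t(z,x)\le C_2\delta(x)\}\ni z,\qquad\gamma_w=\{x\in\gamma:t(x,w)\le C_2\delta(x)\}\ni w$$
cover $\gamma$. So they intersect. On the intersection $\delta\gtrsim t$, and we may assume that $\delta>\eta_0t$ there. Let $\hat z$ and $\hat w$ be the first and the last point of $\gamma$ at which $\delta\ge\eta t$. If $\hat z\ne z$, the arc from $z$ to $\hat z$ misses $\gamma_z\cap\gamma_w$, so it is contained in $\gamma_z$. Thus $\hat z$ is a lift, and likewise $\hat w$.

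That arc lies in the collar, where $\delta\sim e^{2H}$. By Proposition~\ref{cal}(5), on it
$$\beta(\gamma;\gamma')\ge\big(1-C\vartheta(e^{2H})\big)\,|(H\circ\gamma)'| ,$$
and the first factor is positive if $\delta_0$ is small. Integrating on the two end arcs, we get for these lifts
\begin{equation}\label{low}
b(z,w)\ge b(\hat z,\hat w)+\Sigma-o(1)-C\int_{\min\{\delta(z),\delta(w)\}/C}^{Ct}\vartheta(s)\,\frac{ds}s .
\end{equation}

\noindent\textit{Proof of} (1).
The integral in \eqref{low} is $O(1+I_\omega(\min\{\delta(z),\delta(w)\}))$. So (1) follows from \eqref{rough}, \eqref{up} and \eqref{low} with $\eta=\eta_0$.

\medskip
\noindent\textit{Proof of} (2) \textit{and} (3).
By Theorem~\ref{main}, we may replace $S$ by $\sinh k$. Consider a sequence of pairs with $t\to0$. If $k(z,w)$ stays bounded, \eqref{ratio} gives $\sinh b/\sinh k\to1$. Passing to a subsequence, we may therefore assume that $k(z,w)\to\infty$. We claim that then, for either pair of lifts,
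\begin{equation}\label{fine}
k(z,w)=k(\hat z,\hat w)+\Sigma+O(\sqrt\eta)+o(1).
\end{equation}

Expanding the polynomial $Q_x$ about $y$, we find
$$\Psi_x(w)=\Psi_x(y)+\Psi_y(w)-|\rho(y)|+O\big(|x-y||w-y|+\omega(|x-y|)|w-y|^2\big).$$
Apply this with $(x,y)=(z,\hat z)$ if $\hat z\ne z$, and with $(x,y)=(\hat z,\hat w)$ if $\hat w\ne w$. This gives
$$\Psi_{\hat z}(\hat w)=\big(1+O(\sqrt\eta)+o(1)\big)\Psi_z(w).$$
Since $|\rho|/\delta$ is continuous and positive up to the boundary, Theorem~\ref{main} and \eqref{psi} yield
$$\log\cosh k(z,w)=\log\cosh k(\hat z,\hat w)+\Sigma+O(\sqrt\eta)+o(1).$$
By \eqref{rough}, $\Sigma\to\infty$, so eventually one of $\delta(\hat z),\delta(\hat w)$ equals $\eta t$. Also $t(\hat z,\hat w)\sim t$, hence $e^{-2k(\hat z,\hat w)}\lesssim\eta$ by \eqref{bb}. As $\log\cosh x=x-\log2+O(e^{-2x})$, the claim follows.

By \eqref{ratio} and \eqref{rough}, $b(\hat z,\hat w)=k(\hat z,\hat w)+o(1)$. Now \eqref{up} and \eqref{fine} give $\limsup(b-k)\le C\sqrt\eta$. If $I_\omega(0)<\infty$, the integral in \eqref{low} tends to $0$, so also $\liminf(b-k)\ge-C\sqrt\eta$. Letting $\eta\to0$ finishes the proof. \qed

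\section{Examples}\label{ex}

\subsection{A family of Reinhardt domains}

Let $h\in\mathcal C^\infty(\mathbb R)$ vanish on $(-\infty,1]$ and satisfy
\begin{equation}\label{h}
|h^{(j)}(s)|\le c\,\omega(e^{-s/2}),\qquad 0\le j\le3,
\end{equation}
with $c$ small. Put $\mathcal R(y)=ye^{h(\log(1/y))}$ and
$$\O_h=\{z:\ |z_1|<1,\ |z'|^2<\mathcal R(1-|z_1|^2)\}.$$
The function $\mathcal R$ is increasing. Its inverse has the form $y(1+\tilde h(\log(1/y)))$, where $\tilde h$ vanishes on $(-\infty,1]$ and satisfies \eqref{h} with a multiple of $c$. So $\O_h$ has the defining function
$$\rho=|z|^2-1+\phi(z'),\qquad\phi(z')=|z'|^2\tilde h(\log|z'|^{-2}),\qquad|D^j\phi|\lesssim c\,|z'|^{2-j}\omega(|z'|)\quad(j\le3).$$
It is strongly convex for small $c$. It is also of class $\mathcal C^{2,\omega}$. Indeed, let $|y|\le|x|$. If $|x-y|\le|x|/2$, then $|D^2\phi(x)-D^2\phi(y)|\lesssim|x-y|\omega(|x|)/|x|\le\omega(|x-y|)$. Otherwise the difference is $O(\omega(|x|))=O(\omega(|x-y|))$.

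Fix a smooth $\chi\ge0$ supported in $[1,2]$ with integral $1$. Fix also a smooth $\chi_0$ which vanishes on $(-\infty,1]$ and equals $1$ on $[2,\infty)$.

\begin{proof}[Proof of Proposition~\ref{rate}]
For small $c'>0$, the function $h(s)=c'\chi_0(s)\int\omega(e^{-(s+x)/2})\chi(x)\,dx$ satisfies \eqref{h}, and $h(s)\gtrsim\omega(e^{-s/2})$ for $s\ge2$. In $\O_h$ take $z=(\sqrt{1-y},0)$ and $w=z+\lambda e_2$, with $y$ small. Then $Q_z(w)=0$ and $S(z,w)=|\lambda|/|\rho(w)|^{1/2}$. The linear disc through $z$ and $w$ gives $\tanh l(z,w)\le|\lambda|/\mathcal R(y)^{1/2}$. As $\lambda\to0$, we have $t(z,w)\to y$ and
$$\limsup\frac{\sinh l(z,w)}{S(z,w)}\le e^{-h(\log(1/y))/2}\le1-c''\omega(\sqrt y)$$
for some $c''>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
Put
$$m(s)=c'\chi_0(s)\int\omega(e^{-xs})\chi(x)\,dx,\qquad h(s)=m(s)\sin s .$$
On $[2,\infty)$ the function $m$ decreases to $0$, and $m(s)\ge c'\omega(e^{-2s})$. Substituting $xs$ for $x$ shows that $|m^{(j)}(s)|\lesssim c's^{-j}\omega(e^{-s})$ for $s\ge1$ and $j\le3$. So \eqref{h} holds for small $c'$. Let $\O=\O_h$.

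\medskip
\noindent\textit{The kernel on the axis.}
Let $|z_1|^2=1-e^{-s}$. The monomials are orthogonal, so $K_\O(z_1,0)=\sum_j|z_1|^{2j}/\|z_1^j\|^2$. Up to a factor depending only on $N$,
$$\|z_1^j\|^2=\int_0^1(1-y)^jy^{N-1}e^{(N-1)h(\log(1/y))}\,dy .$$
It is convenient to use probabilistic notation. Let $\mathsf J$ take the value $j\ge0$ with probability $\binom{j+N}N(1-e^{-s})^je^{-ns}$. Given $\mathsf J=j$, let $\mathsf Y$ have density proportional to $(1-y)^jy^{N-1}$ on $(0,1)$. Put $\mathsf W=\log(1/\mathsf Y)-s$. Then
$$\frac{K_\O}{K_\B}(z_1,0)=\E\,\frac1{\E[e^{(N-1)h(s+\mathsf W)}\mid\mathsf J]} .$$
Since $h$ is bounded, it follows that
$$\log\frac{K_\O}{K_\B}(z_1,0)=-(N-1)\E\,h(s+\mathsf W)+O\big(\E\,h^2(s+\mathsf W)\big).$$
For $|\re\alpha|\le1$, as $j\to\infty$,
$$\E[\mathsf Y^\alpha\mid\mathsf J=j]=\frac{\Gamma(N+\alpha)\Gamma(n+j)}{\Gamma(N)\Gamma(n+j+\alpha)}=(1+o(1))\frac{\Gamma(N+\alpha)}{\Gamma(N)}j^{-\alpha}.$$
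Moreover, $\sum_{j\ge1}j^{N-\alpha}x^j=(1+o(1))\Gamma(n-\alpha)(1-x)^{\alpha-n}$ as $x\to1^-$. Therefore
$$\lim_{s\to\infty}\E\,e^{-\alpha\mathsf W}=\frac{\Gamma(N+\alpha)\Gamma(n-\alpha)}{\Gamma(N)\Gamma(n)} .$$
The values $\alpha=\pm1$ show that $\E|\mathsf W|$ stays bounded. The value $\alpha=-i$ shows that $\E\,e^{i\mathsf W}\to\mu\ne0$. Also $|m(s+\mathsf W)-m(s)|\lesssim|\mathsf W|/s$, as one sees by treating $|\mathsf W|\le s/2$ and $|\mathsf W|>s/2$ separately. Hence
$$\log\frac{K_\O}{K_\B}(z_1,0)=-(N-1)m(s)\big(\im(\mu e^{is})+o(1)\big)+O(1/s).$$

Let $z_\sigma=(1-e^{-\sigma},0)$. For large $\sigma$ these points lie on the normal at $e_1$, with $\delta(z_\sigma)=e^{-\sigma}$ and $s=\sigma-\log2+O(e^{-\sigma})$. Put $U(\sigma)=u(z_\sigma)$. We have shown that, for some $a\ne0$ and $\theta\in\mathbb R$,
\begin{equation}\label{osc}
U(\sigma)-U(\sigma+\pi)=m(\sigma)\big(a\sin(\sigma+\theta)+o(1)\big)+O(1/\sigma).
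\end{equation}

\noindent\textit{The length of the axis.}
Fix a large $\sigma_0$ and let $\sigma_1>\sigma_0+\pi$. On the axis $T=-d/d\sigma$. By Proposition~\ref{cal}, $U'$ and $X$ are bounded and $n(X^2-1)=U''+U'+O(e^{-\sigma/8})$. As $2U'U''=(U'^2)'$, we obtain, with additive constants independent of $\sigma_1$,
\begin{align*}
C+\int_{\sigma_0}^{\sigma_1}(X-1)^2\,d\sigma&\gtrsim C+\int_{\sigma_0}^{\sigma_1}(U''+U')^2\,d\sigma\gtrsim C+\int_{\sigma_0}^{\sigma_1}U'^2\,d\sigma\\
&\gtrsim C+\int_{\sigma_0}^{\sigma_1-\pi}|U(\sigma)-U(\sigma+\pi)|^2\,d\sigma\gtrsim\int_{\sigma_0}^{\sigma_1}m^2\,d\sigma .
\end{align*}
The last step uses \eqref{osc} and the boundedness of $\int_{\sigma_0}^{\sigma_1}m^2\cos(2\sigma+2\theta)\,d\sigma$, which holds because $m$ is monotone. Since $m(\sigma)\ge c'\omega(e^{-2\sigma})$, the last integral is at least $c\,I_\omega(e^{-\sigma_1})-C$ for some $c>0$. Integrating Proposition~\ref{cal}(4) along the axis, we get
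$$b_\O(0,z_{\sigma_1})\le\frac{\sigma_1}2+C-\frac14\int_{\sigma_0}^{\sigma_1}(X-1)^2\,d\sigma\le\frac{\sigma_1}2+C-c\,I_\omega(e^{-\sigma_1}).$$
On the other hand, the projection onto the first coordinate gives $k_\O(0,z_{\sigma_1})\ge\sigma_1/2$. The remaining points of the segment lie in a compact subset of $\O$ and only affect $C$.
\end{proof}

\subsection{The $\mathcal C^{1,1}$ case}

\begin{proof}[Proof of Proposition~\ref{c11}]
We first construct an analytic disc which is longer in the normal direction than a half-plane allows. We then reproduce it at a geometric sequence of scales.

Let $f_2(\lambda)=M\lambda^2(1+\lambda)/2$. For $M=1$, the only zero of $1-f_2^3$ in $\ov\Delta$ is a simple zero at $1$. Fix $M\in(1,2)$ close to $1$. By Hurwitz's theorem, $1-f_2^3$ has exactly one zero in $\ov\Delta$. It is simple, and it lies in $(0,1)$ because $f_2(0)<1<f_2(1)$. Call it $e^{-x_0}$ and put
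$$f_1(\lambda)=\log\left((1-f_2^3(\lambda))\frac{1-e^{-x_0}\lambda}{e^{-x_0}-\lambda}\right).$$
Then $f_1$ is holomorphic near $\ov\Delta$, $\re f_1=\log|1-f_2^3|$ on $\partial\Delta$, and
$$f_1(0)=x_0,\qquad f_1'(0)=2\sinh x_0>2x_0,\qquad f_2(0)=f_2'(0)=0 .$$
Fix $\eps>0$ with $x_0+3\eps<\sinh x_0$.

For $\eta,\theta\in(0,1)$ and $\zeta\in\C$ put
$$\psi(\zeta)=\frac12\log\frac{|1-\zeta^3|^2+\eta}{1+\eta},\qquad\phi(\zeta)=\eta|\zeta|^2+\sum_{j\ge0}\theta^{2j}\psi(\theta^{-j}\zeta).$$
The function $\psi$ is smooth, subharmonic and bounded below. With constants depending on $\eta$, it satisfies $|\psi|\lesssim\min\{|\zeta|^3,|\zeta|\}$ and $|D^2\psi|\lesssim\min\{|\zeta|,|\zeta|^{-2}\}$. Hence $\phi$ is strictly subharmonic, of class $\mathcal C^{1,1}$, smooth off $0$, and tends to $\infty$ at infinity. Uniformly in $j\ge0$ and $|\zeta|\le2$,
$$\theta^{-2j}\phi(\theta^j\zeta)=\eta|\zeta|^2+\psi(\zeta)+O_\eta(\theta).$$
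Choosing first $\eta$ and then $\theta$ small, we achieve
\begin{equation}\label{disc}
\theta^{-2j}\phi(\theta^jf_2)<\re f_1+\eps\quad\text{on }\partial\Delta,\qquad j\ge0 .
\end{equation}
We may also assume that the intervals $\mathcal I_j=\theta^{2j}[x_0+2\eps,x_0+3\eps]$ are disjoint.

By Sard's theorem, choose $\mu>0$ such that $1/(4\mu)$ is a regular value of $\phi$. Put
$$\rho=\mu|z_1|^2-\re z_1+\phi(z_2)+|z_3|^2+\dots+|z_N|^2 .$$
Then $d\rho\ne0$ on $\{\rho=0\}$. Let $\O$ be the component of $\{\rho<0\}$ containing the disc $\{\mu|z_1|^2<\re z_1\}\times\{0\}$. This disc gives $\kappa_\O(xe_1;e_1)\le1/(2x)+C$ for small $x>0$.

Let $x\in\mathcal I_j$ with $j$ large. By \eqref{disc}, the disc $(x+\theta^{2j}(f_1-x_0),\theta^jf_2,0,\dots,0)$ satisfies $\rho\le-\eps\theta^{2j}+O(\theta^{4j})<0$ on $\partial\Delta$. By the maximum principle it lies in $\O$. Therefore
$$\kappa_\O(xe_1;e_1)\le\frac1{2\theta^{2j}\sinh x_0}\le\frac{x_0+3\eps}{\sinh x_0}\cdot\frac1{2x},\qquad x\in\mathcal I_j .$$
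The intervals $\mathcal I_j$ fill a positive proportion of the logarithmic scale. Integrating, we find $c>0$ such that, for a fixed small $x_1>0$ and $x\to0$,
$$k_\O(x_1e_1,xe_1)\le\Big(\frac12-c\Big)\log\frac1x+C .$$
Since $\delta(xe_1)\le x$, we have $A_\O(x_1e_1,xe_1)\gtrsim x^{-1/2}$. So the lower bound in \eqref{kno} fails.
\end{proof}

\end{document}
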